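# On the spectrum and metastability of a multi-allelic Moran model with multiplicative selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** The neutral multi-allelic Moran model has the same spectral gap as its mutation process. We show that selection can destroy this property even on the simplest fitness landscapes. The individuals are binary sequences of length $L$, all sites mutate at the same symmetric rate, and fitness is multiplicative, so that there is one peak and no epistasis. For every $r\ge1$ and every sufficiently large population size $N$, we construct such a landscape, with $2r+1$ distinct selection coefficients, on which the Moran model has at least $r+1$ metastable states. The mixing time is then exponential in $L$, and at least $r$ non-trivial eigenvalues are exponentially close to $1$. The same holds for the Wright–Fisher model. Thus the balance between mutation, selection and drift need not be unique, although it is unique for an infinite population. We also exhibit a Fleming–Viot particle system that mixes exponentially slowly although its killed chain is a product of two-state chains.

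## 1. Introduction and main results

We consider $N$ individuals, each carrying one of the $K=2^L$ types $\omega\in\{0,1\}^L$. A population is an element of

$$\mathcal E_{K,N}=\Big\{\eta:\{0,1\}^L\to\mathbb N_0\ :\ \sum_\omega\eta(\omega)=N\Big\}.$$

The value $\omega_\ell=1$ stands for a deleterious allele at site $\ell$. Fitness is *multiplicative*:

$$w(\omega)=\exp\Big(-\sum_{\ell=1}^L\sigma_\ell\,\omega_\ell\Big),\qquad \sigma_\ell>0 .$$

An offspring is produced by choosing a parent with probability proportional to $w$, and then flipping each site independently with probability $\mu$.

- In one step of the *Moran model* [12, 2], an offspring replaces an individual chosen uniformly and independently. A generation consists of $N$ steps.
- In one step of the *Wright–Fisher model*, $N$ independent offspring replace the whole population. A generation is one step.

Both chains are irreducible and aperiodic. We write $t_{\mathrm{mix}}$ for the first time at which the total variation distance to stationarity is at most $1/4$ from every initial state.

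Corujo [4] computed the spectrum of the neutral Moran model for an arbitrary mutation matrix. Its spectral gap is that of a single individual, whatever the values of $K$ and $N$. He raised the problem of the spectrum under selection, at birth or at death.

Multiplicative fitness is the first case in which one would expect a comparable result, because the sites decouple in each of the classical limits (Remark 1.1). One would also expect a single equilibrium, at which back mutations compensate for the deleterious alleles fixed by drift. Our main result shows that both expectations are false.

When the sites are divided into $d$ classes, we denote by $k(\omega)\in\mathbb Z^d$ the vector counting the deleterious alleles in each class. Throughout, $|\cdot|$ is the $\ell^1$ norm.

**Theorem 1.1** (Metastability under multiplicative selection). *Fix $r\ge1$ and one of the two models, and let $d=2r+1$. There exist $s\in(0,4)^d$ and $N_0$ such that, for every $N\ge N_0$, there are $u\in(0,\infty)^d$, constants $\sigma_0,c,L_0>0$ and disjoint compact intervals $J_0,\dots,J_r$ with the following property.*

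*Let $U=|u|$, $L\ge L_0$ and $\sigma\ge\sigma_0$. Divide the sites into $d$ classes of sizes $L_i$ with $|L_i-Lu_i/U|\le1$, and set*

$$\mu=U/L,\qquad w(\omega)=e^{-\sigma\, s\cdot k(\omega)}.$$

*Then for each $0\le j\le r$ there is an initial population from which, with probability at least $1-e^{-cL}$, the chain remains in*

$$\mathcal A_j=\{\eta:\ k_1(\omega)/L\in J_j\text{ whenever }\eta(\omega)>0\}$$

*during its first $e^{cL}$ steps. Moreover, $U\sim\log N$ as $N\to\infty$.*

The population size, the selection coefficients and the mean number $U$ of mutations per birth do not depend on $L$. Three distinct selection coefficients already give two metastable states.

**Corollary 1.2** (Spectrum and mixing time). *In the setting of Theorem 1.1, after decreasing $c$ and increasing $L_0$, we have $t_{\mathrm{mix}}\ge e^{cL}$. Furthermore, the transition matrix has at least $r$ eigenvalues $\lambda\ne1$, counted with algebraic multiplicity, such that $|1-\lambda|\le e^{-cL}$.*

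Both results are proved in Section 4.

*Remark 1.1* (The classical limits). None of the usual approximations detects this behaviour.

- *Without selection*, regard a flip as a fair resampling of the site, performed with probability $2\mu$. Two copies driven by the same randomness lose their disagreements at rate $2\mu$ per generation. Mixing therefore takes $O(\mu^{-1}\log(NL))$ generations.
- *For an infinite population*, the dynamics is the normalised iteration of a Kronecker product of positive $2\times2$ matrices (cf. [1]). It has a unique, globally attracting equilibrium, which is a product measure.
- *For rare mutations*, a substitution has a fixation probability that depends only on its fitness ratio. The sites then evolve independently (cf. [16]).

*Remark 1.2* (Relation to the mutation–selection–drift balance). Finite populations on multiplicative landscapes were studied by Woodcock and Higgs [17]. For a single selection coefficient, Goyal et al. [7] argued that the balance between Muller's ratchet and back mutations is an attractor, and left several coefficients as a problem. Rice, Good and Desai [15] analysed the stationary distribution of fitness effects when there are several. These works use approximations and simulations. Like [7], we compare the rate at which the fittest class is lost with the rate at which fitter classes appear. Theorem 1.1 shows that the resulting balance can have any prescribed number of metastable solutions.

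*Remark 1.3* (Relation to results on rapid mixing). Dixit, Srivastava and Vishnoi [5] initiated the study of mixing times for finite populations on $\{0,1\}^L$. Panageas, Srivastava and Vishnoi [13] proved that the Wright–Fisher model mixes in $O(\log N)$ steps when the types and parameters are fixed. In [14], the mixing time is related to the attractors of the infinite population dynamics. Corollary 1.2 excludes any bound polynomial in $L$, even for fixed $N$ and on landscapes where that dynamics has one attractor.

### The mechanism

Take $r=1$. There are two light classes $B_0,B_1$, with effects close to $1$, and a heavy class $Y$, with effect slightly below $4$. Selection is so strong that only the fittest individuals reproduce. There are about $Ne^{-U}$ of them, as in Haigh's analysis [9], and occasionally they all disappear.

Their successor normally carries one additional $B_1$ allele. When deleterious $B_0$ alleles are sufficiently common, however, a fitter successor is available. It has lost two $B_0$ alleles and one $B_1$ allele, and has gained one $Y$ allele. This $Y$ allele is soon reverted, and the reversion carries three new $B_0$ alleles as passengers (see [6] on such hitchhiking). The net effect is

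$$2B_0+B_1\longrightarrow 3B_0 .$$

This is the cubic autocatalysis known to produce bistability in chemical reactors [8].

### Selection at death

The second mechanism mentioned in [4] is selection at death, which gives the Fleming–Viot particle system (see also [3]). Its generator is

$$(\mathcal Gf)(\eta)=\sum_{\omega,\omega'}\eta(\omega)\Big(\mu_{\omega,\omega'}+\frac{V(\omega)}N\,\eta(\omega')\Big)\big[f(\eta-\mathbf e_\omega+\mathbf e_{\omega'})-f(\eta)\big].$$

Let each site flip at rate $1$, and let $V(\omega)=\sigma(1+|\omega|)$. The mutation process has gap $2$. Up to a constant, the killed generator is a Kronecker sum of $L$ identical $2\times2$ matrices, and its gap is $\sqrt{4+\sigma^2}$.

**Theorem 1.3** (Slow mixing of a Fleming–Viot system). *There is $c>0$ such that, for $L$ large, $N=\lfloor L/8\rfloor$ and $\sigma\ge L^7$, the process generated by $\mathcal G$ satisfies $t_{\mathrm{mix}}\ge e^{cL}$.*

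This result is proved in Section 5. It is more elementary than Theorem 1.1 and has a different cause: an unfit population is resampled more often, which weakens selection.

### Discussion and open problems

The landscapes of Theorem 1.1 are extreme. The constant $N_0$ is very large, $U$ is close to $\log N$, and $\sigma_0$ comes from a compactness argument. We do not know whether metastability occurs under weak multiplicative selection, or when $U$ is bounded and $N$ is large. It would also be interesting to decide whether two selection coefficients suffice, and whether the allele frequencies can oscillate.

### Structure of the article

Section 2 reduces Theorem 1.1 to sign conditions on the velocity of a translation invariant particle system. Section 3 computes this velocity. Section 4 constructs the metastable sets and derives the spectral consequences. Section 5 treats selection at death. A combinatorial lemma is proved in Appendix A.

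## 2. Lumped and homogeneous particle processes

In this section $N,d,u,s$ are fixed, and the coordinates of $s$ are linearly independent over $\mathbb Q$. We call $k(\omega)$ the *position* of an individual and $s\cdot k(\omega)$ its *load*. Distinct positions have distinct loads.

The offspring of a parent at $k$ is displaced by a vector with independent coordinates $\operatorname{Bin}(L_i-k_i,\mu)-\operatorname{Bin}(k_i,\mu)$. The positions therefore form a Markov chain, the *lumped chain*, with at most $(L+1)^{dN}$ states.

Let $\mathcal O=\prod_i[0,u_i)$ and $m\in\mathcal O$. Let $\rho$ be the law on $\mathbb Z^d$ with independent coordinates

$$\xi_i=\operatorname{Poisson}(u_i-m_i)-\operatorname{Poisson}(m_i).$$

The *homogeneous process* with parameter $m$ consists of $N$ individuals in $\mathbb Z^d$. Those of minimal load are the *leaders*, and $Z_t$ is their common position. Replacements follow the Moran or the Wright–Fisher rule. Every parent is a leader, and every offspring is displaced from its parent by an independent *mark* of law $\rho$. The *velocity* is

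$$v(m)=\lim_{t\to\infty}\mathbb E[Z_t]/t,$$

where $t$ is measured in generations and all individuals start at $0$.

Start either process with all individuals at one position. Let $R\ge1$ be the first step at which all positions coincide again, and let $\Delta$ be the displacement of the common position. Let $S$ be the number of mutations during these $R$ steps. Every individual born during this *cycle* is within distance $S$ of the initial position.

**Lemma 2.1** (Cycles). *The variables $R$ and $S$ have exponential tails, uniformly in $L\ge2U$, $\sigma$, the initial position $k$, and $m$. The mean $D(m)$ of $\Delta$ in the homogeneous process is continuous, and $v(m)$ is a positive multiple of $D(m)$. For every compact $A\subset\mathcal O$, the lumped chain satisfies*

$$\sup_{k:\ \mu k\in A}\big|\mathbb E_k[\Delta]-D(\mu k)\big|\longrightarrow0\qquad\text{as }\min(L,\sigma)\to\infty .$$

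*Proof.* A given fittest individual is chosen as parent with probability at least $1/N$. An offspring has no mutation with probability at least $e^{-2U}$. Hence, from any state, all positions coincide within $N$ steps with probability at least $(e^{-2U}/N^2)^N$. This gives the tail of $R$.

The numbers of mutations at successive births are independent, with law $\operatorname{Bin}(L,\mu)$ or $\operatorname{Poisson}(U)$. If $S>t$, then either $R>at$ or the first $\lfloor at\rfloor$ steps contain more than $t$ mutations. For small $a>0$, both events have exponentially small probability. The statement about $v$ follows from the renewal–reward theorem.

Suppose that $L,\sigma\to\infty$ and $\mu k\to m$. The binomial displacements converge in law to $\rho$. In each fixed configuration of relative positions, the parent is a leader with probability tending to $1$. Thus the recentred lumped chain converges in law to the homogeneous process over any fixed number of steps. The uniform tails give $\mathbb E_k[\Delta]\to D(m)$. The same argument shows that $D$ is continuous, and compactness gives uniformity. ∎

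The next lemma is an exponential drift argument in the style of Hajek [10].

**Lemma 2.2** (Trapping). *Let $g_0,\dots,g_r\in C^2(\mathbb R^d)$ vanish at a common point of $[0,\infty)^d$. Assume that*

$$A=\{m\in[0,\infty)^d:\ \max_ig_i(m)\le2\}$$

*is a compact subset of $\mathcal O$, and that $\nabla g_i\cdot v<0$ on $A\cap\{g_i\ge1\}$ for each $i$. Then there is $c>0$ such that the following holds for all sufficiently large $L$ and $\sigma$. From a suitable initial state, with probability at least $1-e^{-cL}$, every position $k$ occupied during the first $e^{cL}$ steps satisfies $\mu k\in A$.*

*Proof.* Let $M_j$ be $\mu$ times the common position after $j$ cycles, and choose $M_0$ with $\max_i g_i(M_0)\le1$. Put $W=L\,[g_i(M_{j+1})-g_i(M_j)]$. Then $|W|\le CS$.

If $M_j\in A\cap\{g_i\ge1\}$, Taylor's formula and Lemma 2.1 bound $\mathbb E[W\mid M_j]$ above by a negative constant. Consequently $\mathbb E[e^{aW}\mid M_j]\le1$ for a small constant $a>0$. If $g_i(M_j)<1$, then $\mathbb E[e^{aLg_i(M_{j+1})}\mid M_j]\le Ce^{aL}$.

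Stop the sequence when $\max_ig_i(M_j)$ first exceeds $3/2$. Each cycle increases the mean of the stopped variable $e^{aLg_i(M_j)}$ by at most $Ce^{aL}$. The probability of stopping within $j$ cycles is therefore at most $C(j+1)e^{-aL/2}$.

In a cycle that starts before stopping, an individual can leave $A$ only if $S\ge c'L$. This has exponentially small probability. Since a cycle lasts at least one step, a union bound completes the proof. ∎

## 3. Velocity of the homogeneous process

### 3.1. The landscape

There are $r+1$ *light* classes $B_0,\dots,B_r$ and $r$ *heavy* classes $Y_1,\dots,Y_r$. Their unit vectors are $\mathbf b_0,\dots,\mathbf b_r,\mathbf y_1,\dots,\mathbf y_r$, and $B_0$ is the first class of Theorem 1.1. Set

$$s(B_0)=1,\qquad s(B_j)=1-\delta_j,\qquad s(Y_j)=4-2\delta_j-\delta_j'\qquad(1\le j\le r).$$

Here $0<\delta'_j<\delta_1$, $\delta_{j+1}\ge3\delta_j$ and $\delta_r\le10^{-3}$. We choose these numbers so that the coordinates of $s$ are rationally independent.

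Fix positive constants $\beta_2,\dots,\beta_r$ and $\kappa_1,\dots,\kappa_r$, to be specified in Section 4, and put $\beta_1=\infty$. For a real number $n$, define

$$\varepsilon=e^{-n}\ \ \text{(Moran)},\qquad \varepsilon=e^{-n}/n\ \ \text{(Wright–Fisher)},$$

and

$$u(B_0)=\varepsilon^{-3/4},\quad u(B_1)=n^{-1/2},\quad u(B_j)=\frac{\beta_j}n\ \ (j\ge2),\quad u(Y_j)=\frac{6\kappa_j}{n\varepsilon^{3}}.$$

For large $N$, continuity provides a large solution $n$ of

$$Ne^{-U}=n .$$

Then $U\sim\log N$ and $n\sim\frac13\log\log N$.

We parametrise $m$ by $x=(x_0,\dots,x_r)$ and $z=(z_1,\dots,z_r)$ through

$$m(B_j)=\varepsilon x_j,\qquad m(Y_j)=\varepsilon_jz_j,$$

where $\varepsilon_r=6\varepsilon^{13/4}$ and $\varepsilon_j=\varepsilon/\sum_{i>j}u(Y_i)=O(n\varepsilon^4)$ for $j<r$. All asymptotic statements in this section refer to $N\to\infty$. They are uniform for $(x,z)$ in a bounded subset of $[0,\infty)^d$.

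The load of a mark $\xi$ is $s\cdot\xi$, and the *best* of several marks is the one of least load. Let $\mathcal Z$ be the set of marks of load at most $1-\delta_1$ that have one of the forms

$$\mathbf b_j\qquad\text{or}\qquad\mathbf y_j-\alpha\qquad(1\le j\le r),$$

where $\alpha$ is a sum of three light unit vectors. Using multi-index notation, set

$$\lambda_{\mathbf b_j}=\beta_j,\qquad \lambda_{\mathbf y_j-\alpha}=\frac{6\kappa_jx^\alpha}{\alpha!},\qquad p_\zeta(x)=(1-e^{-\lambda_\zeta})\exp\Big(-\sum_{\zeta'\in\mathcal Z:\ s\cdot\zeta'<s\cdot\zeta}\lambda_{\zeta'}\Big).$$

Since $\beta_1=\infty$, the numbers $p_\zeta$ sum to $1$. For $j<i$ let $q_{ji}=\kappa_i/\sum_{l>j}\kappa_l$, and define

$$F^-(x,z)=-\sum_{j=0}^rx_j\mathbf b_j+z_r(3\mathbf b_0-\mathbf y_r)+\sum_{1\le j<i\le r}z_jq_{ji}(\mathbf y_i-\mathbf y_j),$$

$$F(x,z)=F^-(x,z)+\sum_{\zeta\in\mathcal Z}p_\zeta(x)\,\zeta .$$

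**Proposition 3.1** (Asymptotic velocity). *In both models, $v(m)=n\varepsilon\,\big(F(x,z)+o(1)\big)$.*

Write $I(\xi)=N\rho(\xi)$. Call a mark *exceptional* if $|\xi|>100$ and $s\cdot\xi\le|\xi|/40$. A non-exceptional mark satisfies

$$|\xi|\le100\ \text{ if }s\cdot\xi\le1,\qquad\quad |\xi|\le C\,s\cdot\xi\ \text{ if }s\cdot\xi>0,\tag{3.1}$$

where $C$ depends only on $s$.

**Lemma 3.2** (Marks of small load).

*(a) We have $I(0)=n+o(1)$, and $\Lambda:=I(2\mathbf y_1)\ge U^2$ for large $N$. Moreover,*

$$\sum_\xi I(\xi)\,\varepsilon^{\frac45s\cdot\xi}=O(n),\qquad\sum_{\xi\text{ exceptional}}|\xi|\,I(\xi)=O(\varepsilon^2).$$

*(b) We have $\sum_{s\cdot\xi<0}|\xi|\,I(\xi)=O(n\varepsilon)$ and $\sum_{s\cdot\xi<0}I(\xi)\,\xi=n\varepsilon\,(F^-+o(1))$.*

*(c) The best of $N$ independent marks, each conditioned to be non-zero, equals $\zeta\in\mathcal Z$ with probability $p_\zeta+o(1)$.*

The proof is given in Appendix A.

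### 3.2. Proof of Proposition 3.1 for the Wright–Fisher model

Here $v=\mathbb E[\xi^*]$, where $\xi^*$ is the best of $N$ independent marks. If $s\cdot\xi<0$, then

$$I(\xi)\big(1-O(n\varepsilon)\big)\le\mathbb P(\xi^*=\xi)\le I(\xi).$$

By Lemma 3.2(b), these marks contribute $n\varepsilon(F^-+o(1))$ to $v$.

The load of $\xi^*$ can be positive only if no mark is zero. This event has probability $(1-I(0)/N)^N\sim e^{-n}=n\varepsilon$. By Lemma 3.2(c), the marks in $\mathcal Z$ contribute $n\varepsilon(\sum p_\zeta\zeta+o(1))$, and the other marks of positive load have total probability $o(n\varepsilon)$.

Among these other marks, the exceptional ones contribute $O(\varepsilon^2)$. The non-exceptional ones of load at most $8$ contribute $o(n\varepsilon)$, by (3.1). If $s\cdot\xi^*>8$, then none of the first $N-1$ marks is $2\mathbf y_1$, and $s\cdot\xi^*$ is at most the load of the last mark. By (3.1) and independence, the remaining contribution is $O(Ue^{-\Lambda/2})=o(n\varepsilon)$. ∎

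### 3.3. Proof of Proposition 3.1 for the Moran model

The difficulty is that generations overlap, so an old individual may become a leader again. We show that this is rare, and then sum the marks along an ancestral line.

Place the individuals in $N$ slots with independent Poisson clocks of rate $1$. This does not change $v$. When a clock rings at time $t$, its slot receives an individual at $Z_{t-}+\xi$, where $\xi$ is a fresh mark. The initial individuals are at $0$. We give them independent fictitious marks of law $\rho$, so that the vector of marks is stationary.

A ring is an *event* if it is of at least one of the following kinds:

- an *advance*, when the new mark has negative load;
- a *retreat*, when $h_t:=s\cdot(Z_t-Z_{t-})>0$;
- a *vacancy*, when the number of zero marks drops from $1$ to $0$.

The position $Z$ changes only at advances and retreats. At an advance, its jump is the new mark.

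The *rate* of a non-negative quantity accumulated over $[0,T]$ is the upper limit of its mean divided by $T$, as $T\to\infty$ with $N$ fixed. Let $E\le N$ be the rate of events.

Advances with mark $\xi$ have rate $I(\xi)$. Vacancies have rate $I(0)(1-\rho(0))^N\sim n\varepsilon$, and just after a vacancy the marks are independent and conditioned to be non-zero. Hence the vacancies after which the best mark is $\zeta\in\mathcal Z$ have rate $n\varepsilon(p_\zeta+o(1))$. The other vacancies have rate $o(n\varepsilon)$.

Put $\tau=n^2$ and $\gamma=4n/5$.

**Step 1: most events are isolated.** Call an event *isolated* if no other event occurs within time $\tau$ of it.

The number of zero marks is a birth and death chain, with birth rate $(N-j)\rho(0)$ and death rate $j(1-\rho(0))$ in state $j$. Between changes of $Z$, the number of leaders has the same rates.

Let $j_*=\lfloor n/4\rfloor$. For $j\le j_*$, the ratio of the death rate to the birth rate is at most $2j/n\le1/2$. By the gambler's ruin formula, the chain started from $1$ reaches $0$ before $j_*$ with probability at most $4/n$. A downward excursion from $j_*$ reaches $0$ with probability at most $2^{1-j_*}$, and these excursions begin at rate at most $n$.

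From any initial state, a transition from $1$ to $0$ therefore occurs within time $\tau$ with probability at most

$$4/n+n\tau2^{1-j_*}=O(1/n).$$

An advance occurs within time $\tau$ with probability $O(\tau n\varepsilon)$. By the strong Markov property, each event is followed by another within time $\tau$ with probability $O(1/n)$. Thus non-isolated events have rate $O(E/n)$.

**Step 2: large retreats are negligible.** A retreat requires the clock of the unique leader to ring. Its size $h_t$ is at most the load of the new mark, whose positive part has mean at most $4U$.

If $h_t>8$, then no living individual born since the previous event has mark $2\mathbf y_1$. We bound the time spent in this situation. At time $a\le1$ after an event, the probability that no individual born since then is alive with this mark is

$$\big(1-\rho(2\mathbf y_1)(1-e^{-a})\big)^N\le e^{-\Lambda a/2}.$$

Such times contribute a mean duration of at most $2/\Lambda$ per event. At any other time $t\ge1$, the situation requires that no living individual born during $(t-1,t]$ has this mark. This has probability at most $e^{-\Lambda/2}$. Since $\Lambda\ge U^2$ and $U\ge n$,

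$$\operatorname{rate}\Big(\sum_t h_t\mathbf 1_{\{h_t>8\}}\Big)\le4U\Big(\frac{2E}\Lambda+e^{-\Lambda/2}\Big)=O(E/n)+o(n\varepsilon).\tag{3.2}$$

In particular, the sum of $h_t$ over all retreats has rate $O(E+n\varepsilon)$.

**Step 3: old individuals rarely matter.** Call a non-initial individual with mark $\xi$ *long-lived* if its lifetime is at least $\max(\tau,2\gamma\,s\cdot\xi)$. Let $\Omega$ be the union of the following closed intervals, each of length at least $\tau$:

1. the interval from $0$ until the later of $\tau$ and the death of the last initial individual;
2. the life interval of each long-lived individual born before $T$;
3. for each other non-initial individual, the interval $[t',t'']$ from its birth to the supremum of the times $t\le T$ at which it is a leader, provided that there are such times and $t''-t'\ge\tau$.

A lifetime $a$ is exponential with mean $1$ and independent of the mark, so $\mathbb E[a;\,a\ge b]\le Ce^{-3b/4}$. Also,

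$$\tfrac34\max(\tau,2\gamma\,s\cdot\xi)\ge\tau/4+\gamma\,s\cdot\xi .$$

Since $e^{-\gamma}=\varepsilon^{4/5}$, Lemma 3.2(a) shows that the total length of the intervals of the second kind has rate $O(ne^{-\tau/4})$.

An individual of the third kind lives for at least $\tau$ but is not long-lived. Hence

$$t''-t'\le2\gamma\,s\cdot\xi\le2\gamma\sum_{\text{retreats }t\in[t',t'']}h_t .$$

The second inequality holds because the load of the leaders must rise from $s\cdot Z_{t'-}$ to the load of this individual.

A finite family of intervals has a subfamily with the same union that covers no point more than twice. By Step 2, the length of $\Omega$ therefore has rate $O(n(E+n\varepsilon))$.

A component of $\Omega$ of length $a$ contains at most $2a/\tau$ isolated events. Thus the isolated events in $\Omega$ have rate $O((E+n\varepsilon)/n)$.

**Step 4: the typical events.** Call an event at time $t\le T-\tau$ *regular* if it is isolated and $t\notin\Omega$.

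At a regular event, every individual born during $(t-\tau,t]$ is located at $Z_{t-}$ plus its mark. Since $t\notin\Omega$ and $2\gamma<\tau$, these individuals include all leaders at times $t-$ and $t$. They also include all individuals then alive whose marks have load at most $1$.

It follows that the leaders at $t-$ are exactly the individuals with mark $0$. A regular event that is not an advance is therefore both a retreat and a vacancy. If the best mark after it is $\zeta\in\mathcal Z$, then $Z_t-Z_{t-}=\zeta$.

Steps 1 and 3 now give

$$E\le O(n\varepsilon)+O\big((E+n\varepsilon)/n\big).$$

Hence $E=O(n\varepsilon)$, and the events that are not regular have rate $O(\varepsilon)$.

Call an event *good* if it is a regular advance, or a regular vacancy with best mark in $\mathcal Z$. All other events are *bad*, and they have rate $o(n\varepsilon)$. By (3.1), (3.2) and Lemma 3.2(a), the quantity

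$$\mathcal R_T=\sum_{\text{bad advances}}|\xi|+\sum_{\text{bad retreats}}h_t+\sum_{\text{exceptional births}}|\xi|$$

has rate $o(n\varepsilon)$.

Let $\Sigma_T$ be the sum of the jumps of $Z$ at good events. The rates of advances and vacancies computed above, together with Lemma 3.2(b), give

$$\limsup_{T\to\infty}\big|\mathbb E[\Sigma_T]/T-n\varepsilon F\big|=o(n\varepsilon).\tag{3.3}$$

**Step 5: the ancestral line.** Choose a leader at time $T$. Let $t_1<\dots<t_l$ be the birth times of its non-initial ancestors, itself included, and let $\xi^{(1)},\dots,\xi^{(l)}$ be their marks. Put $t_{l+1}=T$. Ancestor $i$ is a leader just before $t_{i+1}$. Almost surely, therefore,

$$Z_T=\sum_{i=1}^l\xi^{(i)},\qquad \xi^{(i)}=Z_{t_{i+1}-}-Z_{t_i-}.$$

A good event occurs after all initial individuals have died, so it lies in some interval $[t_i,t_{i+1})$. This interval is shorter than $\tau$, since otherwise it would be contained in $\Omega$. It thus contains no other event, and $\xi^{(i)}$ is the jump at the good event.

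Suppose now that $[t_i,t_{i+1})$ contains no good event, and that $\xi^{(i)}$ is neither zero nor exceptional. If $s\cdot\xi^{(i)}<0$, then the birth at $t_i$ is a bad advance. If $s\cdot\xi^{(i)}>0$, then (3.1) gives

$$|\xi^{(i)}|\le C\,s\cdot\xi^{(i)}\le C\sum_{\text{bad retreats }t\in[t_i,t_{i+1})}h_t .$$

Summing over $i$ yields $|Z_T-\Sigma_T|\le C\mathcal R_T$. Together with (3.3), this proves the proposition. ∎

## 4. Applications to the convergence to stationarity

### 4.1. The reduced vector field

Since $\varepsilon_j=o(\varepsilon)$, the variables $z$ move much faster than $x$. Let $P_j(x)$ be the sum of $p_\zeta(x)$ over the marks $\zeta\in\mathcal Z$ containing $\mathbf y_j$. The $Y_j$ coordinate of $F$ is

$$P_j(x)+\sum_{i<j}q_{ij}z_i-z_j .$$

These coordinates vanish at a unique point $z=\bar z(x)$, which depends analytically on $x$. Summing them shows that $\bar z_r=\sum_jP_j$. At $z=\bar z(x)$, the light coordinates of $F$ are therefore

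$$G(x)=-x+\sum_{j=1}^rp_{\mathbf b_j}(x)\,\mathbf b_j+\sum_{\mathbf y_j-\alpha\in\mathcal Z}p_{\mathbf y_j-\alpha}(x)\,(3\mathbf b_0-\alpha).$$

**Lemma 4.1** (Traps of the reduced field). *The constants $\beta_j,\kappa_j$ can be chosen so that there are $r+1$ positive definite quadratic functions $g$, each centred at a point of $[0,\infty)^{r+1}$, with*

$$\nabla g\cdot G<0\quad\text{on }\{x\ge0:\ 1\le g(x)\le2\}.$$

*The projections of the $r+1$ sets $\{g\le2\}$ on the coordinate $x_0$ are disjoint.*

*Proof.* Put $\theta=\log(3/2)$ and $\kappa=27\theta/2$. Consider the planar system

$$\dot a=e^{-\kappa a^3}\big(1-e^{-3\kappa a^2b}\big)-a,\qquad \dot b=e^{-\kappa a^3}\big(2e^{-3\kappa a^2b}-1\big)-b.\tag{4.1}$$

The point $(0,1)$ is an equilibrium with Jacobian $-\mathrm{Id}$.

Let $a_*=(2/81)^{1/3}\approx0.291$. At $(a_*,a_*)$ we have $3\kappa a^2b=\theta$ and $e^{-\kappa a^3}=3a_*$, so this point is also an equilibrium. Its Jacobian is

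$$\begin{pmatrix}3\theta-1&2\theta\\-9\theta&-4\theta-1\end{pmatrix},$$

with trace $-\theta-2$ and determinant $6\theta^2+\theta+1$. Both equilibria are thus linearly stable.

We now reproduce (4.1) at $r$ different scales. For a large number $\beta$, set

$$\beta_i=3^i\beta\ \ (i\ge2),\qquad f_j=\exp\Big(-\sum_{i>j}\beta_i\Big),\qquad\kappa_j=\kappa f_j^{-3}.$$

The load of $\mathbf y_i-\alpha$ is $1-2\delta_i-\delta_i'+\sum_{l\ge1}\alpha_l\delta_l$. Ordering the marks by increasing load, we obtain three facts.

- (i) Every mark $\mathbf y_i-\alpha$ comes after $\mathbf b_r,\dots,\mathbf b_{i+1}$.
- (ii) If $\mathbf y_i-\alpha\in\mathcal Z$, then $\alpha_i\le1$ and $\alpha_l=0$ for $l>i$.
- (iii) The marks $\mathbf y_i-3\mathbf b_0$, $\ \mathbf y_i-2\mathbf b_0-\mathbf b_i$ and $\mathbf b_i$ belong to $\mathcal Z$ and occur in this order.

Fix $1\le j\le r$ and write $x_i=f_{\max(i,j)}\tilde x_i$. We compute the limit of the field $G$ in the coordinates $\tilde x$ as $\beta\to\infty$, uniformly on bounded subsets of the orthant.

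Let $i>j$. By (ii), the numbers $\lambda_{\mathbf y_i-\alpha}$ are $O(\kappa_if_if_{i-1}^2)=O(e^{-2\beta_i})$. By (i),

$$p_{\mathbf y_i-\alpha}=O(f_ie^{-2\beta_i})=o(f_1),$$

because $f_i/f_1\le e^{3\beta_i/2}$. We also get $p_{\mathbf b_i}=f_i(1+o(1))$.

The marks after $\mathbf b_j$ have total probability at most $f_je^{-\beta_j}=o(f_j)$. It remains to consider $\mathbf b_j$ and the marks $\mathbf y_j-\alpha$ before it. For the latter, $\lambda_{\mathbf y_j-\alpha}=6\kappa\tilde x^\alpha/\alpha!$ does not depend on $\beta$. The probabilities of these remaining marks, divided by $f_j$, therefore converge.

Thus the rescaled field converges to an analytic field $\tilde G$ with the following properties.

- For $i>j$, we have $\tilde G_i=1-\tilde x_i$.
- For $1\le i<j$, we have $\tilde G_i=-\tilde x_i(1+\phi_i)$, where $\phi_i$ is analytic and non-negative on the orthant. Indeed, a mark that removes $\mathbf b_i$ has $\lambda$ divisible by $\tilde x_i$.
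- When $\tilde x_1=\dots=\tilde x_{j-1}=0$, facts (ii) and (iii) show that $(a,b)=(\tilde x_0,\tilde x_j)$ obeys (4.1).

Complete either stable equilibrium of (4.1) by $\tilde x_i=0$ for $1\le i<j$ and $\tilde x_i=1$ for $i>j$. This gives a zero of $\tilde G$. In its Jacobian, each row $i\notin\{0,j\}$ has a negative diagonal entry and no other non-zero entry. The zero is therefore linearly stable.

Lyapunov's theorem [11] gives a positive definite quadratic function $g$, centred at this zero, with $\nabla g\cdot\tilde G<0$ on $\{0<g\le2\}$. After multiplying $g$ by a large constant, every coordinate $\tilde x_i$ is within $1/10$ of the centre on $\{g\le2\}$. By uniform convergence, the required inequality holds for $G$ when $\beta$ is large.

We use $(a_*,a_*)$ for $j=1,\dots,r$, and $(0,1)$ for $j=1$. The projections on $x_0$ lie in $[0.19f_j,\,0.40f_j]$ and $[-0.1f_1,\,0.1f_1]$, respectively. These intervals are disjoint for large $\beta$. ∎

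### 4.2. Proof of Theorem 1.1

Fix the constants of Lemma 4.1, and let $g_0(x)$ be one of its $r+1$ functions. Write $e_j=z_j-\bar z_j(x)$. For a small $\delta>0$, define

$$g_j=\frac{e_j^2}{(4^j\delta)^2}\qquad(1\le j\le r).$$

Regard $g_0,\dots,g_r$ as functions of $m$, and let $A$ be as in Lemma 2.2. These functions have a common zero in the orthant. In the coordinates $(x,z)$, the set $A$ is compact and independent of $N$. It is contained in $\mathcal O$ when $N$ is large.

The light part of $F$ is $G(x)+3e_r\mathbf b_0$. By Proposition 3.1,

$$\nabla_mg_0\cdot v=n\big(\nabla_xg_0\cdot G+O(\delta)+o(1)\big).$$

This is negative on $A\cap\{g_0\ge1\}$ if we first take $\delta$ small and then $N$ large.

The $Y_j$ coordinate of $F$ is $\sum_{i<j}q_{ij}e_i-e_j$. Since $\varepsilon_j=o(\varepsilon)$, the motion of $\bar z_j(x)$ is negligible, and

$$\nabla_mg_j\cdot v=\frac{2e_j}{(4^j\delta)^2}\,\frac{n\varepsilon}{\varepsilon_j}\Big(\sum_{i<j}q_{ij}e_i-e_j+o(1)\Big).$$

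On $A\cap\{g_j\ge1\}$ we have $|e_j|\ge4^j\delta$, whereas $\sum_{i<j}|e_i|\le\frac{\sqrt2}3\,4^j\delta$. Hence this expression is also negative for large $N$.

Now fix such an $N$ and apply Lemma 2.2 to each of the $r+1$ sets $A$. If $m=\mu k$, then $k_1/L=\varepsilon x_0/U$. We take for $J_0,\dots,J_r$ the projections in Lemma 4.1, multiplied by $\varepsilon/U$. ∎

*Remark 4.1* (The states have different fitness). For $r=1$, the quantity $s\cdot m/\varepsilon$ exceeds $0.89$ on one trap and is less than $0.79$ on the other. The logarithms of the fitnesses in the two states therefore differ by an amount of order $\sigma L$.

### 4.3. Proof of Corollary 1.2

One of $\mathcal A_0,\mathcal A_1$ has stationary probability at most $1/2$. From the corresponding initial state, the distance to stationarity is at least $1/2-e^{-cL}$ up to time $e^{cL}$. This proves the bound on $t_{\mathrm{mix}}$.

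Let $P$ be the transition matrix of the lumped chain. Functions of the positions form an invariant subspace for the full chain, so it suffices to find the eigenvalues for $P$.

Put $a=e^{-cL/2}$ and $\Gamma=a\,((1+a)\mathrm{Id}-P)^{-1}$. This is the transition matrix at an independent geometric time of mean $1/a$. The strong Markov property gives $\Gamma(y,y)\ge\Gamma(y',y)$ for all states $y,y'$. If $y_j$ is the initial state associated with $\mathcal A_j$, then

$$\sum_{\lambda\in\operatorname{Spec}(P)}\frac a{a+1-\lambda}=\operatorname{tr}\Gamma\ge\sum_{j=0}^r\Gamma(y_j,\mathcal A_j)=r+1-o(1)$$

as $L\to\infty$.

Since $\operatorname{Re}(1-\lambda)\ge0$, each term on the left has modulus at most $\min(1,a/|1-\lambda|)$. The eigenvalues with $|1-\lambda|>\sqrt a$ contribute at most $(L+1)^{dN}\sqrt a=o(1)$. Hence at least $r+1$ eigenvalues satisfy $|1-\lambda|\le e^{-cL/4}$. By irreducibility, exactly one of them equals $1$. ∎

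## 5. Moran process with selection at death

*Proof of Theorem 1.3.* The Hamming weights $|\omega|$ of the individuals form a Markov chain. An *excursion* begins with a mutation in a population whose weights are all equal, and ends when they are all equal again. Let $\Delta$ be the change of the common weight.

Suppose first that mutations are suppressed. While the weights differ, the number of individuals with the smallest weight jumps by $\pm1$ at rate at least $\sigma$. It jumps upwards with probability at least $1/2$. Its square increases by at least $1$ on average at each jump, so it reaches $0$ or $N$ after at most $N^2$ jumps on average. At most $N$ such phases are needed. Thus the weights become equal in mean time at most $N^3/\sigma$, from any state.

Mutations occur at total rate $NL$. The number of further mutations in an excursion is therefore dominated by a geometric variable with ratio $N^4L/\sigma\le L^{-2}$.

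Let the initial weight be $k=zL$, with $z$ in a compact subset of $(0,1)$. The first mutation increases the weight with probability $1-z$. In the absence of further mutations, a mutant of weight $k\pm1$ fixes with probability

$$\frac{\varrho-1}{\varrho^N-1},\qquad\varrho=1\pm\frac1{k+1}.$$

Let $p_\pm$ be the resulting probabilities that $\Delta=\pm1$. Both are of order $1/L$, and

$$\frac{p_+}{p_-}=\frac{1-z}z\,e^{-1/(8z)}+o(1).$$

The main term is less than $0.2$ for $z\in[\frac1{100},\frac1{50}]$ and greater than $1.6$ for $z\in[\frac15,\frac14]$. For $a=\pm1/4$,

$$\mathbb E[e^{a\Delta}]=1+p_+(e^a-1)+p_-(e^{-a}-1)+O(L^{-2}).$$

Hence $\mathbb E[e^{\Delta/4}]\le1$ on the first interval and $\mathbb E[e^{-\Delta/4}]\le1$ on the second. Both expectations are bounded for every initial weight.

Apply the stopping argument of Lemma 2.2 to $e^{k/4}$. Started from weight $0$, the common weight exceeds $L/50$ within $j$ excursions with probability at most $C(j+1)e^{-L/400}$. Using $e^{-k/4}$, the same bound holds for falling below $L/5$ when started from weight $L$.

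An excursion contains more than $L/100$ mutations with exponentially small probability. The number of excursions begun by time $t$ is at most the number of mutations, which is Poisson with mean $NLt$.

Thus, for some $c>0$, the following holds with probability $1-o(1)$ up to time $e^{cL}$. From the first initial state all weights remain at most $0.03L$, and from the second they all remain at least $0.19L$. One of these two disjoint sets has stationary probability at most $1/2$, which gives the result. ∎

## Appendix A. Proof of Lemma 3.2

Since $Ne^{-U}=n$, we have

$$I(\xi)=n\prod_{i=1}^d\ \sum_{l\ge0}\frac{(u_i-m_i)^{\xi_i^++l}\,m_i^{\xi_i^-+l}}{(\xi_i^++l)!\,(\xi_i^-+l)!}\ \le\ n\,e^{u\cdot m}\prod_{i=1}^d\frac{u_i^{\xi_i^+}m_i^{\xi_i^-}}{|\xi_i|!}.\tag{A.1}$$

Here $u\cdot m=O(\varepsilon^{1/4})$ and $m_i/u_i\to0$. For each fixed $\xi$, the two sides of (A.1) therefore agree up to a factor $1+o(1)$. Moreover, $n\le I(0)\le ne^{u\cdot m}$, so $I(0)=n+o(1)$. Since $U=O(u(Y_1))$, we also have $I(2\mathbf y_1)\sim n\,u(Y_1)^2/2\ge U^2$ for large $N$.

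For light classes, $u_i\le\varepsilon^{-3/4}$ and $m_i\le C\varepsilon$. For heavy classes, $u_i\le\varepsilon^{-3}$ and $m_i\le C\varepsilon^{13/4}$. Using also $u(B_j)\le1$ for $j\ge1$, we find in every class that

$$u_i\,\varepsilon^{\frac45s_i}\le\varepsilon^{1/20},\qquad m_i\,\varepsilon^{-\frac45s_i}\le C\varepsilon^{1/20}.$$

Consequently,

$$I(\xi)\le Cn\,(C\varepsilon^{1/20})^{|\xi|}\,\varepsilon^{-\frac45s\cdot\xi}.$$

For an exceptional mark this is at most $Cn(C\varepsilon^{3/100})^{|\xi|}$. Summing these bounds proves (a).

By (3.1), it remains to classify the finitely many non-zero marks with $|\xi|\le100$. We say that $\xi$ *adds* $\xi_i^+$ alleles and *removes* $\xi_i^-$ alleles of class $i$.

Give light alleles mass $1$ and heavy alleles mass $4$, and let $M$ be the net mass added. The *deficit* of an allele is its mass minus its effect. It is $0$ for $B_0$, positive for all other classes, and largest for $Y_r$. Since deficits are at most $0.003$, we have $|s\cdot\xi-M|\le0.3$.

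Up to powers of $n$, the right-hand side of (A.1) is $O(\varepsilon^{\Pi-3M/4})$. Here the *penalty* $\Pi$ is the sum of

- $1/4$ for each removed allele that is light or of class $Y_r$;
- $1$ for each removed allele of class $Y_j$ with $j<r$;
- $3/4$ for each added allele of class $B_j$ with $j\ge1$.

We use two observations.

**(O1)** Suppose that $\xi$ removes no $Y_j$ with $j<r$, and adds some allele outside $B_0$. Then $I(\xi)=O(n^{1/2}\varepsilon^{\Pi-3M/4})$.

**(O2)** Suppose that $s\cdot\xi<M$, and that $\xi$ removes no $Y_j$ with $j<r$ and adds no $B_j$ with $j\ge1$. Then it adds more heavy alleles than it removes. Indeed, the added deficit exceeds the removed deficit, and $Y_r$ has the largest deficit.

*Marks of negative load.* Here $M\le0$, and at least one allele is removed. We list the marks for which $I(\xi)$ need not be $o(n\varepsilon)$. They must satisfy $\Pi-3M/4\le1$, which excludes $M\le-2$.

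If $M=-1$, then $\Pi\le1/4$. This leaves $-\mathbf b_j$ for $0\le j\le r$, and $3\mathbf b_0-\mathbf y_r$.

If $M=0$, then $\Pi\le1$, and there are three cases.

- If some $Y_j$ with $j<r$ is removed, then nothing else carries a penalty. Thus $\xi=\mathbf y_i-\mathbf y_j$ with $i>j$.
- Otherwise, if some $B_j$ with $j\ge1$ is added, then $\Pi\ge1$. The mark is negligible by (O1).
- In the remaining case, (O2) shows that a heavy allele is added and at least four light alleles are removed. Again $\Pi\ge1$, and (O1) applies.

For the marks that remain, (A.1) gives

$$I(-\mathbf b_j)=n\varepsilon(x_j+o(1)),\qquad I(3\mathbf b_0-\mathbf y_r)=n\varepsilon(z_r+o(1)),$$

$$I(\mathbf y_i-\mathbf y_j)=n\varepsilon(z_jq_{ji}+o(1)).$$

This proves (b).

*Marks with $0<s\cdot\xi\le1-\delta_1$.* Here $M\in\{0,1\}$. If $M=0$, then $\Pi>0$ and $I(\xi)\to0$. If $M=1$, then $I(\xi)\to0$ unless $\Pi\le3/4$, in which case no $Y_j$ with $j<r$ is removed.

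If such a mark adds some $B_j$ with $j\ge1$, then it removes nothing, and $\xi=\mathbf b_j$. Otherwise, (O2) shows that it removes at least three light alleles. The bound $\Pi\le3/4$ then forces $\xi=\mathbf y_j-\alpha$.

Thus the non-zero marks of load at most $1-\delta_1$ that lie outside $\mathcal Z$ have total intensity $o(1)$. For $\zeta\in\mathcal Z\setminus\{\mathbf b_1\}$, formula (A.1) gives $I(\zeta)=\lambda_\zeta+o(1)$, while $I(\mathbf b_1)\sim\sqrt n\to\infty$.

Conditioning the marks to be non-zero multiplies these intensities by $1+o(1)$. A set of marks of bounded total intensity $\lambda$ is avoided by all $N$ marks with probability $e^{-\lambda}+o(1)$. Applying this to the marks of load below each given level proves (c). ∎
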